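\documentclass{amsart}

\usepackage{amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Out}{\mathop{\mathrm{Out}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[The exponent of vertex-stabilisers]{On the exponent of vertex-stabilisers in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B25; Secondary 05E18}

\keywords{vertex-transitive, vertex-stabiliser, exponent, graph-restrictive}

\begin{abstract}
Let $\Gamma$ be a connected $G$-vertex-transitive graph of valency $d$ with $n$ vertices. The order of a vertex-stabiliser $G_v$ can be exponential in $n$, and Spiga has asked whether the orders of its elements are nevertheless bounded in terms of $d$. We show that the exponent of $G_v$ is at most $(\log n)^{c}$, where $c$ depends only on $d$. No assumption is made on $G$ or on its local action. It follows that the lengths of all the cycles of an automorphism of $\Gamma$ agree with its order up to a polylogarithmic factor.
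\end{abstract}

\maketitle

\section{Introduction}

In this paper, groups are finite, graphs are finite and simple, and logarithms are to the base $2$. A \emph{vertex-transitive pair} $(\Gamma,G)$ consists of a connected graph $\Gamma$ and a subgroup $G$ of $\Aut(\Gamma)$ that is transitive on the vertices. Its \emph{local group} is the permutation group that a vertex-stabiliser $G_v$ induces on the neighbourhood $\Gamma(v)$. A permutation group $L$ is called \emph{graph-restrictive} if $|G_v|$ is bounded over all pairs with local group $L$.

This is a strong condition on $L$. Poto\v{c}nik, Spiga and Verret~\cite{PSV} showed that a transitive graph-restrictive group is semiprimitive, and Spiga and Verret~\cite{SV} showed that an intransitive one is semiregular. For all other local groups the order of $G_v$ is unbounded, and one would like to know what the valency still controls. The stabilisers constructed in~\cite{SV} have the form $L\times L_\omega^m$, so they are arbitrarily large but have the same exponent as $L$. The following question, due to Spiga, is recorded in~\cite[Section~1]{PTV}.

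\begin{question}\label{q:spiga}
Let $(\Gamma,G)$ be a vertex-transitive pair of valency $d$. Are the orders of the elements of $G_v$ bounded by a function of $d$?
\end{question}

As the prime divisors of $|G_v|$ are at most $d$, this is the same as asking for a bound on the exponent $\exp(G_v)$. Poto\v{c}nik, Toledo and Verret~\cite{PTV} gave a positive answer for $d=3$, using work of Djokovi\'c~\cite{Djokovic}. In a related direction, Barbieri and Spiga~\cite{BS} bounded the number $n$ of vertices in terms of $d$ and the exponent of the whole of $G$. For general $d$, the only upper bound on $\exp(G_v)$ that we know of in the literature is the obvious one, which is polynomial in $n$: a permutation of $n$ points whose order is a prime power has order at most $n$. Our main result is an exponential improvement, valid for every valency and every local group.

\begin{theorem}\label{theo:main}
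For every $d$ there exists a constant $c=c(d)$ with the following property. If $(\Gamma,G)$ is a vertex-transitive pair of valency $d$ with $n\geq 4$ vertices and $v$ is a vertex of $\Gamma$, then
$$\exp(G_v)\leq(\log n)^{c}.$$
\end{theorem}

Theorem~\ref{theo:main} does not settle Question~\ref{q:spiga}, since the bound still depends on $n$. It shows that a family giving a negative answer would need at least $2^{\exp(G_v)^{1/c}}$ vertices.

If $v$ lies in a cycle of length $s$ of an automorphism $g$, then $g^s$ fixes $v$. We thus obtain the following consequence, which extends results proved in~\cite{PTV} for cubic graphs to every valency, at the price of a polylogarithmic factor.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a connected vertex-transitive graph of valency $d$ with $n\geq 4$ vertices, and let $g$ be an automorphism of $\Gamma$ of order $o(g)$. Then every cycle of $g$ has length at least $o(g)/(\log n)^{c}$. In particular, $g$ has at most $n(\log n)^{c}/o(g)$ cycles.
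\end{corollary}

Vertex-transitivity is essential here: a complete binary tree with $n\geq 3$ vertices has an automorphism of order more than $n/2$ fixing the root. Note also that the valency does not bound the nilpotency class of the $p$-subgroups of $G_v$. Indeed, for every $s\geq 2$, the $4$-valent graphs of Praeger and Xu~\cite{PX} give a pair $(\Gamma,G)$ in which $G_v$ has a subgroup $C_2^s$ with a regular orbit on the vertices. The group $C_2\wr G$ then acts on the $8$-valent lexicographic product $\Gamma[2K_1]$, with a stabiliser containing the regular wreath product $C_2\wr C_2^s$, which has class $s+1$.

The proof of Theorem~\ref{theo:main} proceeds by normal quotients, a method due to Praeger that was applied to the order of $G_v$ in~\cite{PrSV}, and it uses the Classification of the Finite Simple Groups. The main obstacle comes from groups of Lie type in large characteristic, whose tori may contain elements of very large order divisible only by small primes. It is overcome in Proposition~\ref{prop:family}, which does not depend on the Classification. There we move an element along a path, correcting it at each step in a way that leaves a high power of it unchanged. The induction on distance in this argument is in the spirit of the amalgam method~\cite{DGS}.

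\section{Proof of Theorem~\ref{theo:main}}

From now on, we fix integers $d\geq 2$ and $n\geq 4$, and $(\Gamma,G)$ denotes a vertex-transitive pair of valency \emph{at most} $d$ with \emph{at most} $n$ vertices. We call a quantity \emph{small} if it is at most $(\log n)^{c}$ for some $c$ depending only on $d$. Since $\log n\geq 2$, a function of $d$ alone is small. So is a product of small quantities, provided that their number is bounded in terms of $d$.

Let $\pi$ be the set of primes not exceeding $d$. For a positive integer $m$, we write $m_p$, $m_\pi$ and $m_{\pi'}$ for its $p$-part, its $\pi$-part and its $\pi'$-part. Observe that a $\pi$-group has small exponent as soon as its $p$-elements have small order for every $p\in\pi$.

\subsection{Preliminaries}

We will use repeatedly that $G_v$ contains no non-trivial normal subgroup of $G$. We also need the following standard facts.

\begin{lemma}\label{basic}
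Let $v$ be a vertex of $\Gamma$.
\begin{enumerate}
\item Every simple section of $G_v$ is a section of $\Sym(d)$. In particular, $G_v$ is a $\pi$-group and $|G|_{\pi'}\leq n$.
\item If $K\unlhd G$ and $K_v$ fixes $\Gamma(v)$ pointwise, then $K_v=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pointwise stabilisers of the balls centred at $v$ form a normal series of $G_v$, each factor of which embeds in a direct power of $\Sym(d)$. Since $|G:G_v|\leq n$, this proves~(1). In~(2), vertex-transitivity gives $K_u\leq K_w$ for all adjacent vertices $u$ and $w$. As $\Gamma$ is connected, $K_v$ fixes every vertex.
\end{proof}

\begin{lemma}\label{arithmetic}
Let $p,\ell\in\pi$ and let $r,f,m$ be positive integers. Then $(\ell^m-1)_p\leq d^{2d}m_p$, and every $p$-element of $\GL_r(\ell^f)$ has order at most $d^{2d}rf$.
\end{lemma}
\begin{proof}
If $p=\ell$, then the first assertion is trivial, and a $p$-element is unipotent and has order less than $pr$. Suppose that $p\neq\ell$ and put $b=\ell^{2(p-1)}$. Then $b\equiv 1\pmod p$, and $b\equiv 1\pmod 4$ if $p=2$. Hence
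$$(\ell^m-1)_p\leq(b^m-1)_p=(b-1)_p\,m_p\leq d^{2d}m_p.$$
A $p$-element of $\GL_r(\ell^f)$ is semisimple and has the same order as one of its eigenvalues. This order divides $\ell^{fi}-1$ for some $i\leq r$, and the second assertion follows.
\end{proof}

\subsection{Families of $p$-groups}\label{sub:families}

The next lemma is a version of a classical argument of Minkowski.

\begin{lemma}\label{minkowski}
Let $A$ be an abelian $p$-group and let $g$ be an automorphism of $A$ with $g^{p^a}=1$. If $g$ fixes every element of order at most $p^2$, then $g$ fixes every $p^a$-th power in $A$.
\end{lemma}
\begin{proof}
We write $A$ additively and put $\theta=g-1$. If $x$ has order $p^i$ with $i\geq 2$, then $g$ fixes $p^{i-2}x$, and so $p^{i-2}\theta(x)=0$. Thus $\theta$ either annihilates an element or divides its order by at least $p^2$.

Let $x\in A$ and suppose that $y=\theta(x)$ has order $p^i$ with $i>a$. Expanding $(1+\theta)^{p^a}=1$, we get
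$$p^ay=-\sum_{s=2}^{p^a}\binom{p^a}{s}\theta^{s-1}(y).$$
The $p$-part of $\binom{p^a}{s}$ is $p^a/s_p$, and $s_p<p^{2(s-1)}$ for $s\geq 2$. Therefore every term on the right has order less than $p^{i-a}$, whereas the left-hand side has order $p^{i-a}$. This contradiction shows that $\theta(p^ax)=p^a\theta(x)=0$.
\end{proof}

Let $a$ be a positive integer. We consider $p$-groups $P$ satisfying the following condition.
\begin{itemize}
\item[$(*)$] $P$ has a faithful representation, over an algebraically closed field of characteristic different from $p$, whose irreducible constituents have degree at most $p^a$.
\end{itemize}
Recall that, over such a field, the representations of a $p$-group are completely reducible, and the irreducible ones are monomial and have degree a power of $p$ (see~\cite[8.5 and 15.5]{Serre}). For $j\geq 0$, let $S_j(P)$ be the set of elements of $P$ whose normal closure in $P$ has exponent at most $p^j$. If $B$ is an abelian group, then $B^e$ denotes the subgroup consisting of its $e$-th powers.

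\begin{lemma}\label{powers}
Let $P$ be a $p$-group satisfying $(*)$, let $B=\langle x^{p^a}\mid x\in P\rangle$ and let $j,h\geq 0$.
\begin{enumerate}
\item The normal subgroup $B$ is abelian.
\item If $t\in S_j(P)$, then $t$ centralises $B^{p^j}$, and $(yt)^{p^{j+a}}=y^{p^{j+a}}$ for every $y\in P$.
\item If $y\in P$ has order at most $p^{h+2}$ and centralises every element of order at most $p^2$ of $B^{p^h}$, then $y\in S_{h+3a}(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a suitable basis, $P$ acts by monomial matrices and permutes the coordinates in orbits of length at most $p^a$. Hence $B$ acts by diagonal matrices, which proves~(1).

For~(2), let $R$ be the normal closure of $t$. If $b\in B$, then $[b,t]\in B\cap R$, and so $[b^{p^j},t]=[b,t]^{p^j}=1$. Moreover, $(yt)^{p^a}=y^{p^a}x$ for some $x\in R$. Both $(yt)^{p^a}$ and $y^{p^a}$ lie in $B$, and hence so does $x$. Raising to the power $p^j$ in the abelian group $B$ gives~(2).

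For~(3), let $Q$ be the normal closure of $y$. As $y^{p^a}\in B$, the automorphism induced by $y$ on $B^{p^h}$ has order dividing $p^a$. By Lemma~\ref{minkowski}, $y$ centralises the normal subgroup $B^{p^{h+a}}$, and hence so does $Q$. Let $x\in Q$ and put $z=x^{p^{h+2a}}$. Then $z\in Q\cap B^{p^{h+a}}$, and thus $z$ is central in $Q$.

Let $\rho$ be an irreducible constituent of the restriction to $Q$ of the representation in $(*)$. Its degree divides $p^a$, and $\rho(z)$ is a scalar by Schur's lemma. The abelian group $\det\rho(Q)$ is generated by elements of order at most $p^{h+2}$, so $\det\rho(z)=1$. It follows that $\rho(z)^{p^a}=1$. Since this holds for every $\rho$, we conclude that $x^{p^{h+3a}}=z^{p^a}=1$.
\end{proof}

\begin{proposition}\label{prop:family}
Let $p$ be a prime and let $a,m$ be positive integers. Suppose that to each vertex $v$ of $\Gamma$ there is assigned a $p$-subgroup $P_v$ of $G$ satisfying $(*)$, in such a way that
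\begin{enumerate}
\item $P_{v^g}=(P_v)^g$ for every vertex $v$ and every $g\in G$,
\item $|P_v:P_v\cap P_w|\leq m$ whenever $v$ and $w$ are adjacent, and
\item the intersection of all the $P_v$ is trivial.
\end{enumerate}
Then $\exp(P_v)\leq p^{4a(dm+1)}$.
\end{proposition}
\begin{proof}
For a vertex $v$ and an integer $j\geq 0$, put
$$\mathcal{C}_j(v)=\bigl\{(w,\,t(P_v\cap P_w))\mid w\in\Gamma(v),\ t\in S_j(P_v)\bigr\}.$$
These sets increase with $j$ and have at most $dm$ elements. By~(1), their sizes do not depend on $v$. Hence there exists $j\in\{0,4a,8a,\ldots,4adm\}$ such that
\begin{equation}\label{eq:gap}
\mathcal{C}_j(v)=\mathcal{C}_{j+4a}(v)\quad\textrm{for every vertex }v.
\end{equation}
We fix this $j$, put $h=j+a$ and define
$$B_v=\langle x^{p^a}\mid x\in P_v\rangle,\qquad F_v=B_v^{p^j},\qquad E_v=\{z\in B_v^{p^h}\mid z^{p^2}=1\}.$$
By Lemma~\ref{powers}(1), these are abelian normal subgroups of $P_v$. We claim that
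\begin{equation}\label{eq:claim}
E_u\leq F_v\quad\textrm{for all vertices }u\textrm{ and }v.
\end{equation}

We use induction on the distance $b$ between $u$ and $v$, the case $b=0$ being clear. Let $b\geq 1$, let $(w_0,\ldots,w_b)$ be a path with $w_0=u$ and $w_b=v$, and let $z\in E_u$. Choose $y_0\in B_u$ with $y_0^{p^h}=z$. We construct elements $t_i\in S_j(P_{w_i})$, for $0\leq i<b$, such that the products $y_i=y_0t_0\cdots t_{i-1}$ satisfy
$$y_i\in P_{w_i}\quad\textrm{and}\quad y_i^{p^h}=z\qquad(0\leq i\leq b).$$

Suppose that $i<b$ and that $t_0,\ldots,t_{i-1}$ have been found. For $0\leq s\leq i$, the distance between $w_i$ and $w_s$ is less than $b$, and so $E_{w_i}\leq F_{w_s}$ by induction. Now $y_0$ centralises $F_{w_0}$ because $B_{w_0}$ is abelian, and, for $s<i$, the element $t_s$ centralises $F_{w_s}$ by Lemma~\ref{powers}(2). Thus every factor of $y_i$ centralises $E_{w_i}$, and hence so does $y_i$. Moreover, $y_i^{p^{h+2}}=z^{p^2}=1$. Lemma~\ref{powers}(3) now shows that $y_i$, and hence also $y_i^{-1}$, lies in $S_{j+4a}(P_{w_i})$. By~\eqref{eq:gap}, there exists $t_i\in S_j(P_{w_i})$ with
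$$t_i(P_{w_i}\cap P_{w_{i+1}})=y_i^{-1}(P_{w_i}\cap P_{w_{i+1}}).$$
Then $y_{i+1}=y_it_i\in P_{w_{i+1}}$. Applying Lemma~\ref{powers}(2) in $P_{w_i}$, we get $y_{i+1}^{p^h}=y_i^{p^h}=z$. This completes the construction.

Since $y_b\in P_v$, we have $z=(y_b^{p^a})^{p^j}\in F_v$, which proves~\eqref{eq:claim}. In particular, $E_u$ is contained in every $P_v$, and so $E_u=1$ by~(3). Therefore $B_u^{p^h}=1$ and $\exp(P_u)\leq p^{h+a}\leq p^{4a(dm+1)}$.
\end{proof}

\subsection{The composition factors of $G$}

\begin{lemma}\label{simple}
Let $T$ be a non-abelian composition factor of $G$. Then $|\Out(T)|$ is small and one of the following holds:
\begin{enumerate}
\item $T$ is a sporadic group or the Tits group;
\item $T\cong\Alt(r)$, where $r$ is small;
\item $T$ is of Lie type in characteristic $\ell$ and embeds in $\GL_r(\ell^{f})$, where $r$ and $f$ are small.
\end{enumerate}
\end{lemma}
\begin{proof}
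By Lemma~\ref{basic}(1), we have $|T|_{\pi'}\leq n$. We use the Classification, and refer to~\cite[Section~5.1]{KL} for the orders of the simple groups and of their outer automorphism groups. If $T$ is sporadic, alternating or the Tits group, then $|\Out(T)|\leq 4$.

Suppose that $T\cong\Alt(r)$. As $(r!)_p\leq p^{r/(p-1)}\leq 2^r$ for every prime $p$, we have $n\geq r!/2^{dr}\geq(r/(3\cdot 2^d))^r$. Hence $r\leq\max\{6\cdot 2^d,\log n\}$.

Suppose that $T$ is of Lie type over a field of order $q=\ell^e$, and let $\rho$ be the rank of the corresponding untwisted root system. Then $|\Out(T)|\leq 24\rho e$. Also, $T$ is a subgroup of an adjoint Chevalley group over a field of order $q$, $q^2$ or $q^3$, and its action on the Lie algebra embeds it in $\GL_r(q^6)$ with $r\leq 4\rho^2$. It therefore suffices to show that $e$ and $\rho$ are small.

If $\ell\notin\pi$, then $2^e\leq q\leq|T|_{\pi'}\leq n$. If $\ell\in\pi$, then $(q-1)_\pi\leq d^{2d^2}e$ by Lemma~\ref{arithmetic}, while $(q-1)_{\pi'}\leq n$ because $q-1$ divides $2|T|$. Thus $2^e-1\leq d^{2d^2}en$. In both cases, $e$ is small.

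Finally, we may assume that $\rho>8$, so that $T$ is classical. By Zsigmondy's theorem~\cite{Zsigmondy}, for every $i\geq 4$ there is a prime $s_i$ modulo which $q$ has order $2i$. These primes are distinct and satisfy $s_i>2i$, and $s_i$ divides $|T|$ when $i\leq\rho/2$. Taking $d+2\leq i\leq\rho/2$, we find at least $\rho/2-d-2$ distinct primes dividing $|T|_{\pi'}$. Hence $\rho\leq 2\log n+2d+4$.
\end{proof}

\subsection{Results about a minimal normal subgroup}\label{sub:minimal}

In this subsection, we assume that $G\neq 1$. Let $N$ be a minimal normal subgroup of $G$, let $K$ be the kernel of the action of $G$ on the set of $N$-orbits, and let $C=C_K(N)$. Both $K$ and $C$ are normal in $G$. As $N$ and $K$ have the same orbits, we have
\begin{equation}\label{eq:frattini}
K=NK_v\quad\textrm{for every vertex }v.
\end{equation}
Our aim is to show that $\exp(K_v)$ is small.

\begin{lemma}\label{abelian}
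If $N$ is abelian, then $\exp(K_v)\leq d\cdot d!$.
\end{lemma}
\begin{proof}
Put $D=\langle x^{d!}\mid x\in K\rangle$ and $H=\langle x^{d!}\mid x\in K_v\rangle$. Then $D\unlhd G$, the group $H$ fixes $\Gamma(v)$ pointwise, and $DN=HN$ by~\eqref{eq:frattini}. In particular, $D$ and $H$ induce the same group of automorphisms of $N$.

Suppose that $D$ does not centralise $N$. Then $C_N(D)=1$ by the minimality of $N$. By Clifford's theorem, $N$ is a direct sum of non-trivial irreducible $H$-modules, and hence so is its submodule $N_v$. Thus $N_v=[N_v,H]$. The pointwise stabiliser of $\Gamma(v)$ in $G_v$ is normal in $G_v$ and contains $H$, so it contains $N_v$. By Lemma~\ref{basic}(2), $N_v=1$. It follows that $(DN)_v=HN_v=H$, and Lemma~\ref{basic}(2) applied to $DN$ gives $H=1$. But then $D\leq N$, and $D$ centralises $N$ after all. We conclude that $D\leq C$.

Let $q$ be the prime dividing $|N|$. Since $N\leq C\leq K$, we have $C=NC_v$, with $N$ central in $C$. Therefore the $q$-th power of every element of $C$ lies in $G_v$. These powers generate a normal subgroup of $G$, so they are trivial. Hence $\exp(K_v)$ divides $q\cdot d!$, and the lemma follows because $K_v$ is a $\pi$-group.
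\end{proof}

For the next three lemmas, we assume that $N=T_1\times\cdots\times T_k$, where the $T_i$ are isomorphic to a non-abelian simple group $T$. We denote by $\varphi_i$ the projection of $N$ onto $T_i$. As $G$ permutes $T_1,\ldots,T_k$ transitively by conjugation, the orbits of its normal subgroup $K$ on these factors have a common length $\kappa$.

\begin{lemma}\label{factors}
The number $\kappa$ is small.
\end{lemma}
\begin{proof}
For a vertex $v$, let $\Theta_v=\{T_i\mid T_i\leq G_v\}$. This set is invariant under $N$ and $K_v$, and hence under $K$.

Suppose first that the sets $\Theta_v$ are non-empty. They are not all equal, since no $T_i$ fixes every vertex. By connectivity, there are adjacent vertices $v$ and $w$ such that $\Theta_v\setminus\Theta_w$ is non-empty. This set contains a $K$-orbit. The product of the $\kappa$ factors in that orbit fixes $v$, and it acts faithfully on $\Gamma(v)$ because each of the factors moves $w$. Hence $2^\kappa\leq d!$.

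Suppose now that $\Theta_v$ is empty, and let $I=\{i\mid\varphi_i(N_v)=T_i\}$. By Scott's lemma~\cite[page~328]{Scott}, there is a partition of $I$ such that the projection of $N_v$ to $\prod_{i\in I}T_i$ is a direct product of full diagonal subgroups, one for each part.

We show that no part is a singleton. If $\{i\}$ is a part, then the subgroup
$$S=\{x\in N_v\mid\varphi_s(x)=1\textrm{ for all }s\in I\setminus\{i\}\}$$
projects onto $T_i$. Thus $S\cap T_i$ is normal in $T_i$, and it is trivial since $T_i\notin\Theta_v$. It follows that $S$ embeds in $\prod_{s\notin I}\varphi_s(N_v)$. As the simple group $T$ is a quotient of $S$, it is a section of $\varphi_s(N_v)$ for some $s\notin I$. This is impossible, because $|\varphi_s(N_v)|<|T|$.

There are therefore at most $|I|/2$ parts, and
$$n\geq|N:N_v|\geq|T|^{|I|/2}\,2^{k-|I|}\geq 2^k.$$
Hence $\kappa\leq k\leq\log n$.
\end{proof}

Let $M=C\times N$, which is a normal subgroup of $G$ contained in $K$. For a vertex $v$, let $X_v$ be the image of $M_v$ under the projection of $M$ onto $N$. Observe that $X_{v^g}=(X_v)^g$ for every $g\in G$. Moreover, if $v$ and $w$ are adjacent, then
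\begin{equation}\label{eq:index}
|X_v:X_v\cap X_w|\leq|M_v:M_v\cap M_w|\leq d.
\end{equation}

\begin{lemma}\label{projection}
The exponent of $X_v$ is small.
\end{lemma}
\begin{proof}
Being a section of $G_v$, the group $X_v$ is a $\pi$-group. Fix $p\in\pi$; we show that the $p$-elements of $X_v$ have small order. In cases~(1) and~(2) of Lemma~\ref{simple}, all the $p$-elements of $T$, and hence of $N$, have small order. By Lemma~\ref{arithmetic}, the same holds in case~(3) if $\ell\in\pi$. We may thus assume that $T$ has characteristic $\ell>d$ and embeds in $\GL_r(\mathbb{F})$, where $r$ is small and $\mathbb{F}$ is algebraically closed of characteristic $\ell$.

Put $P_v=O_p(X_v)$, and let $e$ be the largest power of $p$ not exceeding
$$2r\max\{d^{2d},(d!)!\}.$$
We first show that $x^e\in P_v$ for every $p$-element $x$ of $X_v$.

Let $Y=\varphi_i(X_v)$ for some $i$, and let $U\cong S^s$ be a chief factor of $Y$, with $S$ simple. By Lemma~\ref{basic}(1), we have $|S|\leq d!$. Choose a prime $q$ dividing $|S|$, so that $q\in\pi$. A Sylow $q$-subgroup $Q$ of $Y$ then has an elementary abelian section of rank $s$. On the other hand, $Q$ is conjugate in $\GL_r(\mathbb{F})$ to a group of monomial matrices. It therefore has an abelian normal subgroup of rank at most $r$ whose index divides $(r!)_q\leq q^r$. Hence $s\leq 2r$.

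Now $\Aut(U)$ is either $\GL_s(q)$ or $\Aut(S)\wr\Sym(s)$. Its $p$-elements have order at most $d^{2d}s$ in the first case, by Lemma~\ref{arithmetic}, and at most $(d!)!\,s$ in the second. Thus $\varphi_i(x)^e$ centralises every chief factor of $Y$. It follows that $\varphi_i(x)^e$ lies in the Fitting subgroup of $Y$ (see~\cite[III.4.3]{Huppert}), and hence in $O_p(Y)$. Consequently,
$$x^e\in X_v\cap\prod_{i=1}^kO_p(\varphi_i(X_v))\leq P_v.$$

It remains to bound $\exp(P_v)$, and for this we verify the hypotheses of Proposition~\ref{prop:family}. Let $a$ be the least positive integer with $p^a\geq r$, and note that $p^a\leq dr$. Since $P_v\leq N$ and $N$ embeds in $\GL_r(\mathbb{F})^k$, the group $P_v$ satisfies $(*)$. Hypothesis~(1) is clear.

Let $v$ and $w$ be adjacent and let $Z$ be the core of $X_v\cap X_w$ in $X_w$. By~\eqref{eq:index}, we have $|X_v:Z|\leq d\cdot d!$. As $P_v\cap Z$ is a normal $p$-subgroup of $Z$ and $Z\unlhd X_w$, we have $P_v\cap Z\leq O_p(Z)\leq P_w$. Thus hypothesis~(2) holds with $m=d\cdot d!$.

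Finally, the intersection of all the $X_v$ is a normal $\pi$-subgroup of $G$ contained in $N$. Since $\ell$ divides $|N|$, this intersection is trivial by the minimality of $N$, which gives hypothesis~(3). We conclude that $\exp(P_v)\leq(dr)^{4(dm+1)}$. As $e$ and $r$ are small, the lemma follows.
\end{proof}

\begin{lemma}\label{nonabelian}
The exponent of $K_v$ is small.
\end{lemma}
\begin{proof}
Let $e=\exp(X_v)$. By~\eqref{eq:frattini}, we have $M=NM_v$. Hence, for every $y\in C$, there exists $x\in X_v$ with $yx\in M_v$, and then $y^e=(yx)^e\in G_v$. The $e$-th powers of the elements of $C$ generate a normal subgroup of $G$, so they are trivial. Since $M_v\leq C\times X_v$, it follows that $\exp(M_v)$ divides $e$, which is small by Lemma~\ref{projection}.

Let $p\in\pi$ and let $x$ be a $p$-element of $K_v$. If $e_1$ is the largest power of $p$ not exceeding $\kappa$, then $x^{e_1}$ normalises every $T_i$. If $e_2$ is the largest power of $p$ not exceeding $|\Out(T)|$, then $x^{e_1e_2}$ induces an inner automorphism on every $T_i$, and so lies in $M_v$. Therefore $x$ has order at most $\kappa\,|\Out(T)|\,e$, and this is small by Lemmas~\ref{simple} and~\ref{factors}.
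\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

With $N$ and $K$ as in Section~\ref{sub:minimal}, the \emph{normal quotient} $\Gamma/N$ has the $N$-orbits as its vertices, two distinct orbits being adjacent when some edge of $\Gamma$ joins them. The group $G/K$ acts faithfully on $\Gamma/N$, and $(\Gamma/N,G/K)$ is a vertex-transitive pair with at most $n$ vertices. Its vertex-stabilisers are isomorphic to $G_v/K_v$.

\begin{lemma}\label{quotient}
The valency of $\Gamma/N$ is at most that of $\Gamma$, and it is strictly smaller if $K_v\neq 1$.
\end{lemma}
\begin{proof}
Every neighbour of $v^N$ in $\Gamma/N$ contains a vertex of $\Gamma(v)$, and two vertices in the same $K_v$-orbit lie in the same $N$-orbit. The valency of $\Gamma/N$ is thus at most the number of orbits of $K_v$ on $\Gamma(v)$. Now apply Lemma~\ref{basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
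By Lemmas~\ref{abelian} and~\ref{nonabelian}, there is a constant $c_0\geq 0$, depending only on $d$, such that $\exp(K_v)\leq\Lambda:=(\log n)^{c_0}$ for every pair $(\Gamma,G)$ under consideration and every minimal normal subgroup $N$ of $G$. We prove by induction on $|G|$ that $\exp(G_v)\leq\Lambda^\delta$, where $\delta$ is the valency of $\Gamma$.

This is clear if $G=1$. Otherwise, choose a minimal normal subgroup $N$ and let $\delta'$ be the valency of $\Gamma/N$. By induction, $\exp(G_v/K_v)\leq\Lambda^{\delta'}$. If $K_v=1$, then we are done because $\delta'\leq\delta$. If $K_v\neq 1$, then $\delta'<\delta$ by Lemma~\ref{quotient}, and
$$\exp(G_v)\leq\exp(K_v)\exp(G_v/K_v)\leq\Lambda^{1+\delta'}\leq\Lambda^\delta.$$
The theorem therefore holds with $c=dc_0$.
\end{proof}

\end{document}
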